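# Nonlinear dimension reduction of vector-valued functions from the pointwise spectrum of the Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function of many parameters may vary in only a few directions at each point, while these directions change so much that no linear projection of the input is useful. We show that, for vector-valued functions of Gaussian inputs, the pointwise singular values of the Jacobian determine how many nonlinear variables are needed. Suppose that the Jacobian is within $\varepsilon$ of rank $r$ in mean square, and that the function is within $\varepsilon$ of a polynomial of degree $k$ in the Sobolev norm. Then the restriction of the function to a random subspace of dimension $rk$, up to logarithms, reproduces its outputs with error $O(\varepsilon)$. A converse holds for every stable encoder–decoder pair. The constants are absolute, and the powers of $k$ are optimal for stable pairs. For smooth functions, the optimal algebraic rate of nonlinear dimension reduction therefore equals the decay rate of the singular value tail. For a lognormal elliptic equation we deduce that no stable nonlinear method improves on the Karhunen–Loève rate.

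**Key words.** Nonlinear dimension reduction, active subspace, random embedding, autoencoder, hypercontractivity, minimal submanifold.

**AMS subject classifications.** 41A46, 41A63, 60E15, 65D15.

## 1. Introduction

Computational models in uncertainty quantification often have thousands of random inputs, yet their outputs can be described by far fewer variables. Given such a model $f$ with values in a vector space $V$, one looks for an approximation

$$
f\approx g\circ h,\qquad \mathbb R^d\xrightarrow{\ h\ }\mathbb R^s\xrightarrow{\ g\ }V,\qquad s\ll d .
$$

We call $h$ the *encoder* and $g$ the *decoder*. The basic question is how small $s$ can be for a given tolerance, and whether derivatives of $f$ reveal the answer.

For linear encoders, active subspaces [4] give a sufficient condition. Zahm, Constantine, Prieur and Marzouk [20] proved that, under a standard Gaussian measure, the squared error with $r$ linear variables is at most the eigenvalue tail $\sum_{i>r}\lambda_i(H)$ of $H=\mathbb E(\nabla f^T\nabla f)$. They also pointed out that this condition is not necessary. Moreover, averaging discards information: $\nabla f(x)$ can have low rank for every $x$ while $H$ is a multiple of the identity.

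Nonlinear encoders are meant to exploit this situation. They can be trained by aligning $\nabla h$ with $\nabla f$ [21, 1, 17, 15]. The resulting error bounds involve Poincaré constants of the level sets of $h$, which are unknown in general and can be infinite. For autoencoders, the bounds of [8] use the spectrum of the input or output covariance, which are again global linear quantities. To our knowledge, no dimension-free relation has been established, in either direction, between the error of nonlinear reduction and the pointwise spectrum of the Jacobian.

### 1.1. Contribution

We prove such a relation in both directions. Let $\sigma_1(x)\ge\sigma_2(x)\ge\cdots$ be the singular values of $\nabla f(x)$, and set

$$
\tau_r^2=\mathbb E\sum_{i>r}\sigma_i(X)^2 . \tag{1.1}
$$

This quantity can be estimated from the same Jacobian samples as $H$. Let $k$ be the polynomial degree needed to approximate $f$ within $\varepsilon$ in $H^1$. Up to logarithmic factors, our results are the following.

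- If $\tau_r\le\varepsilon$, then $s=rk$ variables give error $O(\varepsilon)$. The decoder can be the model itself, restricted to a random subspace drawn independently of $f$ (Theorem 2.1). Alternatively, it can be taken 1-Lipschitz (Theorem 2.3).
- For polynomials of fixed degree, there is a polynomial decoder, and the encoder is computed by linear algebra (Theorem 2.2).
- If any stable pair with $s$ variables has error $\varepsilon$, then $\tau_s=O(\sqrt k\,\varepsilon)$ (Theorem 2.4).

For smooth $f$ one has $k=\varepsilon^{-o(1)}$, so (1.1) gives the exact exponent of the optimal error (Corollary 2.5). This is a nonlinear counterpart of the Eckart–Young theorem, and it holds for infinite-dimensional inputs and outputs.

These results concern the number of variables. Our encoders use $f$, and we do not claim that they are cheaper to evaluate than $f$.

For linear maps, Theorem 2.1 reduces, up to logarithms, to the randomized range finder [9]. Random embeddings have been justified for functions with a fixed active subspace [18] and used empirically well beyond that case [13]. Our covering estimate belongs with Yomdin's quantitative Sard theorem [19] and its infinite-dimensional versions [12], whose bounds depend on the dimension or on linear approximability of the domain.

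Several ideas in the proofs come from earlier work. Klartag [10] used martingales confined to complex varieties to bound their Gaussian neighborhoods. We combine this idea with the heat kernel comparison of Cheng, Li and Yau [2] and with hypercontractivity [14]. The passage from a codebook to a Lipschitz decoder follows [3]. Our sampling argument applies sequential Gaussian coding, as in [16, 6], to Föllmer's process [7]; see [11] for a related theorem on random subspaces.

Section 2 states the results and the inequalities behind them. Section 3 compares them with linear reduction, and Section 4 relates them to Poincaré-based feature learning. Section 5 treats sharpness and an elliptic equation. The proofs are in Appendix A.

## 2. Nonlinear reduction of the parameter space

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, where $d\le\infty$, and let $X\sim\gamma$. Let $V$ be a separable real Hilbert space. We write $|\cdot|$ for Hilbert and Hilbert–Schmidt norms, $\|\cdot\|$ for the $L^2$ norm, and $\operatorname{sd}(f)=\|f-\mathbb Ef\|$. Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line.

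A *polynomial* depends on finitely many coordinates and has finite-dimensional range. The Sobolev space $H^1$ is the closure of the polynomials under $\|f\|+\|\nabla f\|$. For $f\in H^1$, define $\tau_r=\tau_r(f)$ by (1.1), and let

$$
k(\varepsilon)=\min\{k\ge1:\ \|\nabla(f-p)\|\le\varepsilon\text{ for some polynomial $p$ of degree at most }k\}.
$$

We take $\mathbb Ep=\mathbb Ef$, so that also $\|f-p\|\le\varepsilon$ by the Poincaré inequality.

The upper bounds use the following assumption and notation.

**(H)** $f\in H^1\cap L^4$, $\varepsilon>0$, $k=k(\varepsilon)$, and $r\ge1$ satisfies $\tau_r\le\varepsilon$. We set

$$
\Lambda=\log\Big(e+rk+\frac{\|f-\mathbb Ef\|_{L^4}+\|\nabla f\|}{\varepsilon}\Big).
$$

*Remark.* For an input $\mathcal N(m,\Sigma)$ and an output norm $|v|^2=v^TR_Vv$, the $\sigma_i(x)^2$ are the generalized eigenvalues of the pair $(\nabla f(x)^TR_V\nabla f(x),\Sigma^{-1})$. An input of the form $T(X)$ is treated by applying the results to $f\circ T$.

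### 2.1. Reduction to a random subspace

Let $\Omega$ be a $d\times s$ matrix whose columns are independent with law $\gamma$, and independent of $X$.

**Theorem 2.1.** *Assume (H) and let $s\ge Crk\Lambda^4$. There is a measurable encoder $h_\Omega$, with values in a fixed set of at most $2^s$ unit vectors of $\mathbb R^s$, such that*

$$
\mathbb E\,\big|f(X)-f\big(\Omega\,h_\Omega(X)\big)\big|^2\le C\varepsilon^2 .
$$

Thus a typical parameter can be replaced by an effective parameter in the range of $\Omega$ that has nearly the same output. The effective parameter need not be close to the original one.

For polynomial chaos expansions of fixed degree there is a constructive version without multiplicative logarithms.

**Theorem 2.2.** *Let $f$ be a polynomial of degree at most $k$, and let $r,L\ge1$ be integers. There are $s\le C_k(r+L)$, a measurable $h$ with values in $\mathbb R^s$, and a polynomial $g$ of degree at most $k$ such that*

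$$
\|f-g\circ h\|\le C_k\big(\tau_r+e^{-L}\operatorname{sd}(f)\big),
$$

*where $C_k$ depends only on $k$.*

In the proof, one evaluation of $h$ takes at most $k^2$ singular value decompositions and linear solves.

### 2.2. Stable pairs and a matching lower bound

A lower bound requires some restriction on $(g,h)$. Indeed, by approximating with simple functions one sees that every $f\in L^2$ is a limit of smooth compositions with $s=1$. These compositions have $\tau_1=0$, so the upper bounds also need a measure of regularity such as $k$.

We call a pair *$K$-stable* if $g$ is 1-Lipschitz, $h$ is measurable and $\operatorname{sd}(h)\le K$. After rescaling, this only asks that $\operatorname{Lip}(g)\operatorname{sd}(h)\le K$.

**Theorem 2.3.** *Assume (H) and let $s\ge Crk\Lambda^2$. There are a bounded linear map $\Pi:V\to\mathbb R^s$ and a 1-Lipschitz $g:\mathbb R^s\to V$ such that $h=\Pi f$ satisfies*

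$$
\|f-g\circ h\|\le C\varepsilon,\qquad \operatorname{sd}(h)\le7\operatorname{sd}(f),\qquad\|\nabla h\|\le7\|\nabla f\| .
$$

**Theorem 2.4.** *Let $f\in H^1$ and $K,\varepsilon>0$. Suppose that a $K$-stable pair with $s$ variables satisfies $\|f-g\circ h\|\le\varepsilon$, and put $\Lambda'=\log(e+K/\varepsilon)$. Then*

$$
\tau_r\le C\sqrt{k(\varepsilon)\Lambda'}\;\varepsilon\qquad\text{for all } r\ge56\,s\,\Lambda'^2 .
$$

Call $f$ *smooth* if $f\in L^4$ and $\|\nabla^mf\|<\infty$ for all $m$. Let $r(\varepsilon)$ be the least $r\ge1$ with $\tau_r\le\varepsilon$. Let $s(\varepsilon)$ be the least $s\ge1$ for which a $7\operatorname{sd}(f)$-stable pair has error at most $\varepsilon$.

**Corollary 2.5.** *If $f$ is smooth and nonconstant, the ratios*

$$
\frac{\log s(\varepsilon)}{\log(1/\varepsilon)}\qquad\text{and}\qquad\frac{\log r(\varepsilon)}{\log(1/\varepsilon)}
$$

*have the same upper limit and the same lower limit as $\varepsilon\to0$. This remains true if the stability constant is allowed to grow like any power of $1/\varepsilon$.*

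### 2.3. From local rank to global structure

The difficulty is that the approximate kernels of $\nabla f(x)$ need not be tangent to a foliation, and real level sets can be disconnected or strongly curved. We therefore pass to complex arguments, where the graph of a polynomial is a minimal submanifold.

In the next two propositions $d,n<\infty$, and $\zeta$ has density $\pi^{-d}e^{-|z|^2}$ on $\mathbb C^d$. For a matrix $J$ and $u>0$, put

$$
\Phi_u(J)=\log\det(I+uJ^*J).
$$

**Proposition 2.6.** *Every holomorphic polynomial $\phi:\mathbb C^d\to\mathbb C^n$ satisfies*

$$
-\log\mathbb E\,e^{-|\phi(\zeta)|^2}\le|\phi(0)|^2+\mathbb E\,\Phi_1(\nabla\phi(\zeta)).
$$

Equality holds for linear maps. Applied around a real point, this inequality bounds from below the mass of nearby points with almost the same output. Hypercontractivity turns it into a statement about two independent points.

**Proposition 2.7.** *Let $p:\mathbb R^d\to\mathbb R^n$ be a polynomial and $t,\lambda>0$. If*

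$$
\mathbb E\,\Phi_{t/(2\lambda)}\big(\nabla p(x+\sqrt{2t}\,\zeta)\big)\le b
$$

*for all $x$ in a Borel set $S$, then*

$$
\iint_{S\times S}e^{-|p(x)-p(x')|^2/(8\lambda)}\,d\gamma(x)\,d\gamma(x')\ \ge\ \gamma(S)^{2+2/t}\,e^{-(2+4/t)b}.
$$

The complex arguments can be removed when $t$ is of order $1/(k\Lambda)$. This gives a covering of the output distribution.

**Proposition 2.8.** *Under (H), there is a set $\mathcal C\subset V$ with*

$$
\log\#\mathcal C\le2240\,rk\Lambda^2\qquad\text{and}\qquad\mathbb E\operatorname{dist}(f(X),\mathcal C)^2\le C\varepsilon^2 .
$$

Finally, a random subspace contains an approximate sample from any set that is not too small.

**Proposition 2.9.** *Let $R\ge1$, $1+\log R\le L\le R$ and $s\ge CRL^2$. There are $\rho\in[1-e^{-L},1)$ and a set $\mathcal U$ of at most $2^s$ unit vectors with the following property. Let $A$ be a Borel set with $\gamma(A)\ge e^{-R}$, and let $(X_A,G)$ have law $\gamma(\cdot\,|A)\otimes\gamma$. Then $(X_A,G)$ can be coupled with $\Omega$ so that*

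$$
\mathbb P\big(\rho X_A+\sqrt{1-\rho^2}\,G\in\Omega\,\mathcal U\big)\ge1-e^{-L}.
$$

## 3. Contrast with linear dimension reduction

With $P$ ranging over orthogonal projectors of rank at most $r$,

$$
\tau_r^2=\mathbb E\min_P|\nabla f(X)(I-P)|^2\le\min_P\mathbb E|\nabla f(X)(I-P)|^2=\sum_{i>r}\lambda_i(H).
$$

So (1.1) never exceeds the active subspace bound of [20]. The following example shows that it can vanish when neither the input nor the output admits a useful linear reduction.

Take $d=2mnN$ coordinates $x_{a,i,l}$ and $x'_{a,i,l}$. For $a=1,\dots,m$ define $q_a\in\mathbb R^n$, and then $f$, by

$$
q_{a,i}=N^{-1/2}\sum_{l=1}^Nx_{a,i,l}\,x'_{a,i,l},\qquad f=n^{-m/2}\,q_1\otimes\cdots\otimes q_m .
$$

Then $\|f\|=1$, $f$ lies in the Wiener chaos of order $2m$, $H=(2m/d)I$ and $\operatorname{Cov}f(X)=n^{-m}I$.

Projecting only one index of the chaos tensor gives $\|\mathbb E(f\,|\,PX)\|^2\le\operatorname{trace}(PH)/(2m)$. Hence every linear encoder has squared error at least $1-s/d$. Every affine decoder has squared error at least $1-s/n^m$. In contrast, $\tau_{mn}=0$, so the pointwise spectrum detects the $mn$ hidden variables.

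## 4. Connection with Poincaré-based feature learning

Let $h:\mathbb R^d\to\mathbb R^r$ be differentiable, and let $P_h(x)$ be the projector onto the row space of $\nabla h(x)$. The methods of [1, 15] are built on the loss

$$
\mathcal J(h)=\mathbb E\,|\nabla f(X)(I-P_h(X))|^2 .
$$

A small loss does not by itself make $f$ close to a function of $h$. For example, $f(x)=x_1$ and $h(x)=x_1^2$ give $\mathcal J(h)=0$.

However, $\tau_r^2\le\mathcal J(h)$ for every $h$. By Theorem 2.3, a loss below $\varepsilon^2$ always certifies that *some* stable pair with $O(rk\Lambda^2)$ variables has error $O(\varepsilon)$. No assumption on level sets is needed. The same holds if $P_h$ is replaced by any measurable field of rank-$r$ projectors.

## 5. Illustrations

### 5.1. Analytical examples

The two examples below show that the powers of $k$ in Theorems 2.3 and 2.4 cannot be lowered.

**Threshold exceedances.** Fix a smooth nondecreasing $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a large integer $a$, let $q=\mathbb P(X_1>a)$, $d=\lceil a/q\rceil$ and

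$$
f(x)=\big(\psi(a(x_i-a))\big)_{i\le d}.
$$

The Jacobian is diagonal with entries $O(a)$. Its rank is bounded by a binomial variable of mean at most $a+1$. Hence (H) holds for large $a$ with $\varepsilon=1$ and $r=4a$. Since $\|\nabla^mf\|^2\le C_ma^{2m+1}$ for all $m$, Hermite truncation gives $k\le a^{2+o(1)}$. Also $\Lambda=O(\log a)$.

Let $Y=f_1(X)+G/(2a)$, with $G$ an independent standard normal variable. The event $A=\{X_1>a+1/a\}$ has probability at least $cq$. Moreover $\mathbb P(Y>\frac12\,|A)\ge\frac12$ and $\mathbb P(Y>\frac12)\le2q$. The mutual information therefore satisfies

$$
I(X_1;Y)\ge cq\Big(\frac12\log\frac1{2q}-\log2\Big)\ge cqa^2 .
$$

Summing over the $d$ independent coordinates gives at least $ca^3$. If a $7\operatorname{sd}(f)$-stable pair has error $O(1)$, inequality (A.7) below bounds this sum by $C(s\log a+a^2)$. Thus $s\ge ca^3/\log a\ge rk^{1-o(1)}$.

**Hermite polynomials.** Let $f(x)=\varepsilon d^{-1/2}(\mathrm{He}_k(x_i))_{i\le d}$, where $\mathrm{He}_k$ is the Hermite polynomial of degree $k$ normalized in $L^2$. The zero decoder has error $\varepsilon$. For each fixed $r$, however, $\tau_r\to\sqrt k\,\varepsilon$ as $d\to\infty$.

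### 5.2. Elliptic PDE

On $D=(0,1)^2$ consider the boundary value problem studied in [20],

$$
\operatorname{div}(e^a\nabla u)=0\ \text{ in }D,\qquad u(y)=y_1+y_2\ \text{ on }\partial D .
$$

We take a field of Matérn type, $a=\sum_jx_j\mu_j^{-\beta/2}\psi_j$ with $\beta>1$. Here $(\mu_j,\psi_j)$ are the ordered, normalized Dirichlet eigenpairs of $-\Delta$. Let $f(x)=u\in V=H^1(D)$.

**Proposition 5.1.** *The map $f$ is smooth and $\tau_r\asymp r^{-(\beta-1)/2}$. Consequently*

$$
s(\varepsilon)=\varepsilon^{-2/(\beta-1)+o(1)} .
$$

*The conditional expectation given the first $s$ Karhunen–Loève coordinates has error $O(s^{-(\beta-1)/2})$.*

For a different covariance, it was observed numerically in [20] that active subspaces bring essentially no gain over Karhunen–Loève truncation when the output is the whole solution. For the present covariance, Proposition 5.1 shows that no stable nonlinear method improves the exponent either.

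## 6. Conclusions

For smooth functions of Gaussian inputs, the mean tail of the pointwise singular values of the Jacobian determines the optimal algebraic rate of stable nonlinear dimension reduction. The model itself, restricted to a random subspace, attains this rate.

Some questions remain. We have not optimized the logarithms or the constants $C_k$. Beyond polynomials of fixed degree our constructions are not efficient: the encoder of Theorem 2.1 searches an exponentially large set, and the decoder of Theorem 2.3 interpolates one. It would be useful to know when local optimization finds the effective parameter.

## Appendix A. Proofs

We use Nelson's theorem [14] in the following form. If $T_\rho u(x)=\mathbb Eu(\rho x+\sqrt{1-\rho^2}X)$, $0<\rho<1$ and $q>1$, then

$$
\|T_\rho u\|_{L^q(\gamma)}\le\|u\|_{L^{1+\rho^2(q-1)}(\gamma)} . \tag{A.1}
$$

### A.1. Proof of Proposition 2.6

Put $Q=\nabla\phi^*\nabla\phi$ and $\mathcal D=\det(I+Q)$. Let $W$ be a complex Brownian motion with $W_1\sim\zeta$, and solve

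$$
dM_t=(I+Q(M_t))^{-1/2}\,dW_t,\qquad M_0=0 .
$$

The coefficient is smooth and bounded, so the solution exists for all time.

*Comparison with the Gaussian.* With an independent copy $W'$, set

$$
\eta=\int_0^1\big(I-(I+Q(M_t))^{-1}\big)^{1/2}\,dW'_t .
$$

By Lévy's characterization, $M_1+\eta\sim\zeta$. Given $W$, the law of $\eta$ is invariant under multiplication by $e^{i\theta}$.

By the Cauchy–Binet formula, $\mathcal D$ is a sum of squared moduli of holomorphic functions, so $\log\mathcal D$ is plurisubharmonic. Averaging over $\theta$ gives

$$
\mathbb E\log\mathcal D(M_1)\le\mathbb E\log\mathcal D(\zeta),\qquad\mathbb E\phi(M_1)=\mathbb E\phi(\zeta)=\phi(0). \tag{A.2}
$$

*The density of $M_1$.* The graph $\Gamma=\{(z,\phi(z)-\phi(0))\}$ is a complex submanifold of $\mathbb C^{d+n}$. It is therefore minimal, and it has real dimension $2d$. Its metric in the coordinate $z$ is the Kähler metric $I+Q$, with volume element $\mathcal D\,dz$. Thus $M$ is the diffusion on $\Gamma$ generated by $\frac14\Delta_\Gamma$.

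Let $\mathsf k(w,w')$ be its symmetric transition density at time 1 with respect to volume. The comparison theorem of [2] states that

$$
\mathsf k(0,w)\le\pi^{-d}e^{-|w|^2}.
$$

For completeness, here is the argument. Minimality gives $\Delta_\Gamma|w|^2=4d$. If $w^\top$ is the tangential part of $w$, the function $v_t(w)=(\pi t)^{-d}e^{-|w|^2/t}$ satisfies

$$
\tfrac14\Delta_\Gamma v_t=\big(-d/t+|w^\top|^2/t^2\big)v_t\le\partial_tv_t .
$$

Itô's formula then yields $v_{1+\delta}(w)\ge\int\mathsf k(w,w')v_\delta(w')\,d\mathrm{vol}(w')$, and we let $\delta\to0$.

It follows that the Lebesgue density of $M_1$ is at most $\pi^{-d}e^{-|z|^2-|\phi(z)-\phi(0)|^2}\mathcal D(z)$. Hence

$$
\mathbb Ee^{-|\phi(\zeta)|^2}\ge\mathbb E\exp\Big(|\phi(0)|^2-2\operatorname{Re}\langle\phi(M_1),\phi(0)\rangle-\log\mathcal D(M_1)\Big).
$$

Jensen's inequality and (A.2) finish the proof. ∎

### A.2. Proof of Proposition 2.7

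For $y\in\mathbb R^n$ and $z\in\mathbb C^d$, let $\varphi_y(z)=(2\pi\lambda)^{-n/2}e^{-|y-p(z)|^2/(2\lambda)}$, with the Hermitian norm. Then $\int\varphi_y(z)\,dy\le1$, with equality for real $z$.

Apply Proposition 2.6 to $\phi(z)=(p(x+\sqrt{2t}z)-y)/(2\sqrt\lambda)$. For $x\in S$ this gives

$$
\varphi_y(x)^{1/2}\le e^b\,\mathbb E\,\varphi_y(x+\sqrt{2t}\,\zeta)^{1/2}.
$$

The expectation on the right equals $T_\rho u(x)$, where $\rho=(1+t)^{-1/2}$ and

$$
u(v)=\mathbb E\,\varphi_y\big(\sqrt{1+t}\,v+i\sqrt t\,X\big)^{1/2}.
$$

By (A.1) with $q=2+t$ and Jensen's inequality,

$$
\|1_S\varphi_y\|_{L^{1+t/2}(\gamma)}\le e^{2b}\|u\|^2\le e^{2b}\,\mathbb E\,\varphi_y(X+\sqrt{2t}\,\zeta).
$$

Write $N_a=\int\|1_S\varphi_y\|_{L^a(\gamma)}\,dy$. We have shown that $N_{1+t/2}\le e^{2b}$. Also $N_1=\gamma(S)$, and a Gaussian integration shows that $N_{1/2}$ is the double integral in the statement.

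Let $\theta=t/(2+2t)$, so that $1=2\theta+(1-\theta)/(1+t/2)$. Hölder's inequality, first in $x$ and then in $y$, gives $N_1\le N_{1/2}^\theta N_{1+t/2}^{1-\theta}$. Solving for $N_{1/2}$ proves the claim. ∎

### A.3. Proof of Proposition 2.8

Assume $\mathbb Ef=0$, and let $p$ be the polynomial in the definition of $k(\varepsilon)$. Then $\tau_r(p)\le2\varepsilon$ and $\|\nabla p\|\le\varepsilon e^\Lambda$. We work in the finitely many coordinates on which $p$ depends. Set

$$
b=5r\Lambda,\qquad M=\lceil\sqrt{8k\Lambda}\rceil,\qquad t=\sinh^2(1/M)\le1,\qquad R_0=14b/t\le1120\,rk\Lambda^2 .
$$

*Step 1: a plurisubharmonic substitute for the tail.* Define

$$
w(J)=\sup_{u>0}\frac{\Phi_u(J)-b}{u}\ \ge0 .
$$

The functions $\Phi_u/u$ are plurisubharmonic and locally Lipschitz, uniformly in $u$. So $w$ is continuous and plurisubharmonic. Moreover, for $z\in\mathbb C$,

$$
w(zJ)=|z|^2w(J),\qquad w(J+E)\le2w(J)+2|E|^2,\qquad w(J)\le\sum_{i>r}\sigma_i(J)^2+e^{-b/r}|J|^2 . \tag{A.3}
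$$

The second property follows from $\Phi_u(J+E)\le\Phi_{2u}(J)+2u|E|^2$. For the third, use $\log(1+a)\le b/r+e^{-b/r}a$ on the first $r$ singular values and $\log(1+a)\le a$ on the others. In particular, $\mathbb Ew(\nabla p(X))\le5\varepsilon^2$.

*Step 2: complex arguments.* Let $X'$ be an independent copy of $X$, and put $X_\theta=X\cos\theta+X'\sin\theta$. For a polynomial $F$ of degree at most $k$, with Hermite components $F^{(l)}$, write $F(X_\theta)=\sum_{|m|\le k}F_me^{im\theta}$. Mehler's formula gives

$$
\mathbb E\langle F(X_\theta),F(X_{\theta'})\rangle=\sum_l\|F^{(l)}\|^2\cos^l(\theta-\theta').
$$

So the $F_m$ are orthogonal in $L^2$, and

$$
\mathbb E|F_m|^2=\sum_l\|F^{(l)}\|^2\,\mathbb P(\mathsf S_l=m), \tag{A.4}
$$

where $\mathsf S_l$ is a sum of $l$ independent uniform signs.

Take $F=\nabla p$. Split $F(X_\theta)=F^\flat(\theta)+F^\sharp(\theta)$ into the frequencies $|m|\le M$ and $|m|>M$. For $\theta\in\{0,i/M\}$, (A.4), Cauchy–Schwarz and Hoeffding's bounds give

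$$
\mathbb E|F^\sharp(\theta)|^2\le\|\nabla p\|^2\max_{l\le k}\mathbb E\big[e^{2|\mathsf S_l|/M};|\mathsf S_l|>M\big]\le2e^{4k/M^2-M^2/(4k)}\|\nabla p\|^2\le4\varepsilon^2 .
$$

The function $z\mapsto w\big(\sum_{|m|\le M}F_mz^{m+M}\big)$ is subharmonic. Its mean on $|z|=e^{-1/M}$ is therefore at most its mean on $|z|=1$. The law of $F^\flat$ is invariant under real shifts of $\theta$, so

$$
\mathbb Ew(F^\flat(i/M))\le e^2\,\mathbb Ew(F^\flat(0)).
$$

Using (A.3) twice, we obtain $\mathbb Ew(\nabla p(X_{i/M}))\le C\varepsilon^2$.

Now $X_{i/M}=\sqrt{1+t}\,X+i\sqrt t\,X'$ has the law of $X+\sqrt{2t}\,\zeta$. Thus $\bar w(x)=\mathbb Ew(\nabla p(x+\sqrt{2t}\,\zeta))$ satisfies

$$
\mathbb E\bar w(X)\le C\varepsilon^2,\qquad\mathbb E\,\Phi_u\big(\nabla p(x+\sqrt{2t}\,\zeta)\big)\le b+u\,\bar w(x)\quad\text{for all }u>0. \tag{A.5}
$$

*Step 3: covering.* Let $S_0=\{\bar w\le\varepsilon^2\}$, and let $S_j=\{2^{j-1}\varepsilon^2<\bar w\le2^j\varepsilon^2\}$ for $1\le j\le j_*=\lceil6\Lambda\rceil$. Put $\lambda_j=t2^j\varepsilon^2/(2b)$.

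Suppose $S\subset S_j$ and $\gamma(S)\ge e^{-b}$. By (A.5), Proposition 2.7 applies with $\lambda_j$ and $2b$. It shows that the mean of $e^{-|p(x)-p(x')|^2/(8\lambda_j)}$ over $S\times S$ is at least $e^{-R_0}$. Hence there is $x_0\in S$ such that a fraction at least $e^{-R_0}-e^{-2R_0}\ge e^{-R_0}/2$ of $S$ satisfies

$$
|p(x)-p(x_0)|^2\le16\lambda_jR_0=112\cdot2^j\varepsilon^2 .
$$

Starting from $S=S_j$, add $p(x_0)$ to $\mathcal C$, remove these points, and repeat until the remaining mass is below $e^{-b}$. This takes at most $2e^{b+R_0}$ steps. Do this for each $j$, and add $0$ to $\mathcal C$. Then

$$
\#\mathcal C\le1+2(j_*+1)e^{b+R_0}\le e^{2R_0}.
$$

By (A.5), the set $E$ of points never removed has measure at most $(j_*+1)e^{-b}+C2^{-j_*}\le Ce^{-4\Lambda}$. Therefore

$$
\mathbb E\big[|f|^21_E\big]\le\|f\|_{L^4}^2\,\gamma(E)^{1/2}\le C\varepsilon^2 .
$$

Outside $E$ we have $\operatorname{dist}(f,\mathcal C)^2\le2|f-p|^2+224(\varepsilon^2+2\bar w)$, and the right side has mean at most $C\varepsilon^2$. ∎

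### A.4. Proof of Proposition 2.9

Set

$$
q=1+9L,\qquad\kappa=\frac1{4Rq},\qquad N=\lceil L/\kappa\rceil\le41RL^2,\qquad t_j=1-(1-\kappa)^j,\qquad\rho=\sqrt{t_N}.
$$

Then $\rho\ge t_N\ge1-e^{-L}$.

*The conditioned chain.* Let $W$ be a standard Brownian motion in $\mathbb R^d$, and let $\mathbb Q$ be its law given $W_1\in A$. By the Brownian bridge decomposition, under $\mathbb Q$ we can write

$$
W_{t_N}/\rho=\rho X_A+\sqrt{1-\rho^2}\,G,\qquad X_A=W_1 .
$$

Let $m_j(x)=\mathbb P(W_1\in A\,|\,W_{t_j}=x)$. Under $\mathbb Q$, given $W_{t_j}=x$, the next normalized increment has density

$$
\ell(\omega)=m_{j+1}\big(x+\sqrt{t_{j+1}-t_j}\,\omega\big)/m_j(x)
$$

with respect to $\gamma$.

Call the state *bad* if $m_j(x)<e^{-4R}$. By optional stopping for the martingale $m_j(W_{t_j})$, the $\mathbb Q$-probability of meeting a bad state is at most $e^{-4R}/\gamma(A)\le e^{-L}/3$.

We have $\ell=T_{\sqrt\kappa}1_{A'}/\gamma(A')$, where $A'=(A-x)/\sqrt{1-t_j}$ and $\gamma(A')=m_j(x)$. At a state that is not bad, (A.1) gives

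$$
\int\ell^q\,d\gamma\le m_j(x)^{-q(q-1)\kappa}\le e^{q-1},\qquad\text{hence}\qquad\int_{\ell>e^2}\ell\,d\gamma\le e^{-9L}. \tag{A.6}
$$

*Simulation from the columns.* Extend the columns of $\Omega$ to an infinite independent sequence, and read them in order. At a state that is not bad, accept the current column $\omega$ as the next normalized increment with probability $\min(1,\ell(\omega)/e^2)$. Otherwise discard it and read the next one. At a bad state, accept at once.

Away from bad states, the accepted increment has density proportional to $\min(\ell,e^2)$. By (A.6), its law is within $e^{-9L}$ of $\ell\,d\gamma$ in total variation. The simulated and conditioned chains can thus be coupled to agree for $N$ steps, except with probability

$$
e^{-L}/3+Ne^{-9L}\le2e^{-L}/3 .
$$

Here we used $R\le e^{L-1}$.

Given the past, each column is accepted with probability at least $1/8$. By Chernoff's bound, the first $16N\le s$ columns suffice except with probability $e^{-N/4}\le e^{-L}/3$.

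Outside these events, $W_{t_N}/\rho=\Omega c$. The successive nonzero entries of $c$ are $\sqrt{(t_{j+1}-t_j)/t_N}$, placed at the accepted indices. So $c$ is a unit vector determined by a subset of $\{1,\dots,s\}$. Let $\mathcal U$ be the set of these vectors. ∎

### A.5. Proof of Theorem 2.1

Take $R=4480\,rk\Lambda^2$ and $L=13\Lambda$, which satisfy the conditions of Proposition 2.9. Let $v(x)$ be a point of $\mathcal C$ nearest to $f(x)$, and call the level sets of $v$ *cells*. There are at most $e^{R/2}$ cells. Those of measure below $e^{-R}$ therefore have total measure at most $e^{-R/2}$.

Given $X$ and $\Omega$, let $A$ be the cell of $X$. If $\gamma(A)\ge e^{-R}$, draw $(X^*,G)$ from the conditional law of $(X_A,G)$ given $\Omega$ in Proposition 2.9. Otherwise draw it from $\gamma(\cdot\,|A)\otimes\gamma$. Then $(X^*,G)\sim\gamma\otimes\gamma$ and $v(X^*)=v(X)$.

Put $\xi=\rho X^*+\sqrt{1-\rho^2}G$. The Hermite expansion gives

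$$
\mathbb E|f(X^*)-f(\xi)|^2\le2(1-\rho)\|\nabla f\|^2\le2\varepsilon^2 .
$$

Also $\|f(X)-f(X^*)\|\le2\|f-v\|\le C\varepsilon$. Hence $\|f(X)-f(\xi)\|\le C\varepsilon$.

The event $E=\{\xi\notin\Omega\,\mathcal U\}$ has probability at most $2e^{-L}$. For any fixed $c_0\in\mathcal U$ we have $\Omega c_0\sim\gamma$, so

$$
\mathbb E\big[|f(X)-f(\Omega c_0)|^21_E\big]\le4\|f-\mathbb Ef\|_{L^4}^2\,\mathbb P(E)^{1/2}\le C\varepsilon^2 .
$$

It remains to let $h_\Omega(x)$ minimize $|f(x)-f(\Omega c)|$ over $c\in\mathcal U$. ∎

### A.6. Proof of Theorem 2.2

We may assume $d<\infty$.

*Multilinear maps.* Let $T(X^1,\dots,X^k)$ be linear in each of $k$ independent Gaussian blocks. Take independent standard Gaussian matrices $\Omega_1,\dots,\Omega_k$, each with $s_0=8(r+8L)$ columns. We replace the blocks one at a time, keeping them independent and standard Gaussian.

Suppose that $\xi^1,\dots,\xi^{j-1}$ have replaced the first $j-1$ blocks. Consider the linear map

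$$
J=T(\xi^1,\dots,\xi^{j-1},\,\cdot\,,X^{j+1},\dots,X^k),
$$

and let $P$ project onto its $\min(r,d)$ leading right singular vectors. Choose a unit vector $c^j$, depending only on $(P,P\Omega_j,PX^j)$, such that

$$
P\Omega_jc^j=PX^j .
$$

Since $s_0>r$, this is possible whenever the minimum-norm solution has norm at most 1. Otherwise declare a failure and set $c^j=e_1$. In both cases put

$$
\xi^j=PX^j+(I-P)\Omega_jc^j .
$$

Given the other blocks, $(I-P)\Omega_jc^j$ is standard Gaussian on $\ker P$ and independent of $X^j$. So the blocks remain independent and standard, and

$$
\mathbb E|J(X^j-\xi^j)|^2=2\,\mathbb E|J(I-P)|^2\le2\tau_r(T)^2 .
$$

Let $u^2=8L$. By [5], each of the bounds $|PX^j|\le\sqrt r+u$ and $\sigma_{\min}(P\Omega_j)\ge\sqrt{s_0}-\sqrt r-u$ fails with probability at most $e^{-u^2/2}$. Here $P\Omega_j$ is viewed as a map onto the range of $P$. The probability of any failure is thus at most $2ke^{-4L}$.

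If no failure occurs, then $\xi^j=\Omega_jc^j$ for all $j$, and we let $h=(c^1,\dots,c^k)$. Otherwise we let $h=0$. Put

$$
g(c^1,\dots,c^k)=T(\Omega_1c^1,\dots,\Omega_kc^k).
$$

By hypercontractivity, $\|T\|_{L^4}\le3^{k/2}\|T\|$. The root mean square error, averaged also over the $\Omega_j$, is therefore at most

$$
k\sqrt2\,\tau_r(T)+C_ke^{-L}\|T\| .
$$

*General polynomials.* We use induction on $k$, the case of constants being trivial. Let $T$ be the symmetric $k$-linear map for which $T(x,\dots,x)$ is the homogeneous part of $f$ of degree $k$. Polarization gives

$$
T(X^1,\dots,X^k)=\frac{k^{k/2}}{2^kk!}\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\,f\Big(k^{-1/2}\sum_j\epsilon_jX^j\Big).
$$

Every argument of $f$ here has law $\gamma$. Hence $\tau_{2^kr}(T)\le C_k\tau_r(f)$ and $\|T\|\le C_k\operatorname{sd}(f)$.

Write $X=k^{-1/2}\sum_jX^j$ and $Y^j=X^j-X/\sqrt k$. Then $Y=(Y^j)_j$ is independent of $X$. The polynomial

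$$
f_Y(x)=f(x)-k^{k/2}\,T\big(x/\sqrt k+Y^1,\dots,x/\sqrt k+Y^k\big)
$$

has degree less than $k$, and

$$
\mathbb E\,\tau_{(2^k+1)r}(f_Y)^2\le C_k\tau_r(f)^2,\qquad\mathbb E\operatorname{sd}(f_Y)^2\le C_k\operatorname{sd}(f)^2 .
$$

Apply the multilinear construction to $T$ with rank $2^kr$. Consider the sum of its mean square error given $(Y,\Omega_1,\dots,\Omega_k)$, of $\tau_{(2^k+1)r}(f_Y)^2$, and of $e^{-2L}\operatorname{sd}(f_Y)^2$. Fix a realization for which this sum is at most its mean. Apply the induction hypothesis to $f_Y$ and concatenate the two encoders. The decoder is the decoder of $f_Y$ plus $k^{k/2}$ times that of $T$. ∎

### A.7. Proof of Theorem 2.3

Let $\mathcal C$ and $v$ be as in A.5. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}\mathcal C$, followed by a matrix with $s$ rows and independent $\mathcal N(0,4/s)$ entries.

We have $\mathbb P(\chi^2_s<s/4)\le e^{-s/4}$. So if $s\ge8\log\#\mathcal C+8$, then with probability at least $3/4$,

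$$
|\Pi(c-c')|\ge|c-c'|\qquad\text{for all }c,c'\in\mathcal C .
$$

For each $F\in\{f-v,\ f-\mathbb Ef,\ \nabla f\}$, Markov's inequality gives $\mathbb P(\|\Pi F\|>7\|F\|)\le4/49$. Some $\Pi$ therefore has all four properties.

By Kirszbraun's theorem, the map $\Pi c\mapsto c$ extends to a 1-Lipschitz $g:\mathbb R^s\to V$. Then $|f-g(\Pi f)|\le|f-v|+|\Pi(f-v)|$, and the error is at most $8\|f-v\|\le C\varepsilon$. ∎

### A.8. Proof of Theorem 2.4

*Step 1: an information bound.* Let $U$ be a random vector in a finite-dimensional space. Suppose $\|U-g(Z)\|\le\mathsf e$, where $g$ is 1-Lipschitz and $Z\in\mathbb R^S$ has $\operatorname{sd}(Z)\le K$. For independent standard Gaussian noise $G$ and $\lambda>0$, we claim that

$$
I(U;U+\sqrt\lambda\,G)\le\frac S2\log\Big(1+\frac{K^2}{S\lambda}\Big)+S+\frac{\mathsf e^2}\lambda . \tag{A.7}
$$

Let $Z'=Z+\sqrt\lambda\,G'$, with fresh standard noise $G'$. By the chain rule, the left side is at most

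$$
I(Z;Z')+I(U;U+\sqrt\lambda\,G\,|\,Z').
$$

The Gaussian capacity formula bounds the first term by the logarithmic term in (A.7). The second term is at most $\mathbb E|U-g(Z')|^2/(2\lambda)\le S+\mathsf e^2/\lambda$.

*Step 2: a short difference formula.* Let $k=k(\varepsilon)$, with associated polynomial $p$. Since $\operatorname{sd}(p)\le K+2\varepsilon$, we have $\|\nabla p\|\le\sqrt k\,\varepsilon e^{\Lambda'}$. Set $\nu=\lceil\Lambda'\rceil$ and $\delta^{-2}=4k(4\nu+2)$.

Let $A_\nu$ be the Taylor polynomial of $\arcsin$ of degree $2\nu-1$. The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$. Treating $|u|\le\pi/2$ and $|u|>\pi/2$ separately gives

$$
|u-A_\nu(\sin u)|\le2|u|^{2\nu+1}\qquad\text{for all real }u .
$$

Expanding the powers of the sine, we obtain $2\nu$ real angles $\theta_j$ and real coefficients $c_j$, independent of $m$, with

$$
\frac i\delta A_\nu(\sin m\delta)=\sum_jc_je^{im\theta_j},\qquad a:=\sum_j|c_j|\le\frac\pi{2\delta}\le8\sqrt{k\nu}.
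$$

The derivative of $\theta\mapsto p(X_\theta)$ at $0$ is $\nabla p(X)X'$. By (A.4) and the bound $\mathbb E\,\mathsf S_l^{4\nu+2}\le((4\nu+2)l)^{2\nu+1}$,

$$
\mathbb E\Big|\nabla p(X)X'-\sum_jc_jp(X_{\theta_j})\Big|^2\le4\delta^{4\nu}\sum_l\|p^{(l)}\|^2\,\mathbb E\,\mathsf S_l^{4\nu+2}\le\frac{4(4\nu+2)}{16^\nu}\|\nabla p\|^2\le24k\varepsilon^2 .
$$

Define a pair with $S=2\nu s$ variables by

$$
\tilde h(X,X')=\Big(\sqrt{a|c_j|}\;h(X_{\theta_j})\Big)_j,\qquad\tilde g(z)=\sum_{j:\,c_j\ne0}c_j\,g\Big(z_j/\sqrt{a|c_j|}\Big).
$$

By Cauchy–Schwarz, $\tilde g$ is 1-Lipschitz. Each $X_{\theta_j}$ has law $\gamma$, so $\operatorname{sd}(\tilde h)\le aK$ and

$$
\|\nabla f(X)X'-\tilde g\circ\tilde h\|\le\varepsilon+\sqrt{24k}\,\varepsilon+2a\varepsilon\le C\sqrt{k\Lambda'}\,\varepsilon .
$$

*Step 3: conditioning on $X$.* Let $\mathsf e(x)$ and $K(x)$ be the root mean square error and the standard deviation of $\tilde h$ given $X=x$. Put

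$$
\eta(x)^2=\varepsilon^2+\mathsf e(x)^2+\varepsilon^2K(x)^2/K^2,\qquad\lambda=\frac{\eta(x)^2}{S\Lambda'}.
$$

Then $\mathbb E\eta(X)^2\le Ck\Lambda'\varepsilon^2$.

Apply (A.7) to the Gaussian vector $\nabla f(x)X'$, or to its finite-dimensional projections. This gives

$$
\sum_i\log\Big(1+\frac{\sigma_i(x)^2}\lambda\Big)\le S\log\Big(1+\frac{\Lambda'K^2}{\varepsilon^2}\Big)+2S+2S\Lambda'\le7S\Lambda' .
$$

Hence $\sum_i\min(1,\sigma_i(x)^2/\lambda)\le14S\Lambda'$. So at most $14S\Lambda'\le56s\Lambda'^2$ of the $\sigma_i(x)^2$ exceed $\lambda$, and the others sum to at most $14\eta(x)^2$. Taking expectations proves the theorem. ∎

### A.9. Proof of Corollary 2.5

Smoothness gives $\sum_ll^m\|f^{(l)}\|^2<\infty$ for all $m$. By Hermite truncation, $k(\varepsilon)=\varepsilon^{-o(1)}$. For every $\theta\in(0,1)$ and all small $\varepsilon$, Theorems 2.3 and 2.4 then give

$$
s(C\varepsilon)\le\varepsilon^{-\theta}r(\varepsilon)^{1+\theta},\qquad r(\varepsilon^{1-\theta})\le\varepsilon^{-\theta}s(\varepsilon).
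$$

The second bound only needs $\Lambda'=\varepsilon^{-o(1)}$, so it allows polynomially growing $K$. Take logarithms, let $\varepsilon\to0$, and then let $\theta\to0$. ∎

### A.10. Proof of Proposition 5.1

Constants here may depend on $\beta$. We have $\mu_j\asymp j$, $\|\psi_j\|_\infty\le2$ and $\|\nabla\psi_j\|_\infty\le2\sqrt{\mu_j}$. By the theorems of Kolmogorov, Itô–Nisio and Fernique, the series for $a$ almost surely converges uniformly to a Hölder continuous function, and $\|a\|_\infty$ has all exponential moments.

*Smoothness and upper bound.* By Lax–Milgram, the solution map $U:a\mapsto u$ is holomorphic on the strip $\|\operatorname{Im}a\|_\infty<1$, where it is bounded by $Ce^{2\|a\|_\infty}$. Cauchy's estimates give $\|U^{(m)}(a)\|_{\mathrm{op}}\le C_me^{2\|a\|_\infty}$ for real $a$. With independent copies $a_1,\dots,a_m$ of the field,

$$
|\nabla^mf(x)|^2=\mathbb E\,\big|U^{(m)}(a)[a_1,\dots,a_m]\big|^2\le C_me^{4\|a\|_\infty}.
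$$

The same bounds hold, with uniformly bounded means, for truncations of the series. So $f$ is smooth. Likewise

$$
\tau_r^2\le\sum_{j>r}\|\partial_jf\|^2\le Cr^{1-\beta}.
$$

By the Poincaré inequality in the remaining coordinates, the middle sum also bounds the squared error of the conditional expectation given $x_1,\dots,x_r$.

*Lower bound.* Fix a Hölder continuous realization of $a$. Constants may now depend on it, and $\|\cdot\|_2$ is the $L^2(D)$ norm. The flux $\mathbf q=e^a\nabla u$ is continuous in $D$ by interior Schauder estimates, and it is not identically zero. The derivative $v=U'(a)b$ satisfies

$$
\int e^a\nabla v\cdot\nabla\chi=-\int b\,\mathbf q\cdot\nabla\chi\qquad\text{for all }\chi\in H^1_0(D). \tag{A.8}
$$

Let $\mathbf q_0\ne0$ be a value of $\mathbf q$, and put $\mathbf e=\mathbf q_0/|\mathbf q_0|$. Fix a nonzero $\chi_0\in C_c^\infty((0,1)^2)$, and let $\kappa=\|\partial_{\mathbf e}\chi_0\|_2/\|\nabla\chi_0\|_2>0$.

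Choose a square in $D$ on which $|\mathbf q-\mathbf q_0|\le\kappa|\mathbf q_0|/2$. Divide it into $m^2$ equal subsquares, each carrying a rescaled copy of $\chi_0$. For $\chi$ in the span of these copies, $b=\partial_{\mathbf e}\chi$ satisfies $\|b\|_2=\kappa\|\nabla\chi\|_2$, and

$$
\int b\,\mathbf q\cdot\nabla\chi\ge\tfrac12\kappa|\mathbf q_0|\,\|b\|_2\|\nabla\chi\|_2 .
$$

By (A.8), $|U'(a)b|\ge c\|b\|_2$ on a space of functions $b$ of dimension $m^2$.

The coordinate vector of $b$ in the system $(\mu_j^{-\beta/2}\psi_j)_j$ has norm

$$
\|(-\Delta)^{\beta/2}b\|_2\le Cm^\beta\|b\|_2 .
$$

For even integer exponents this follows by scaling, and in general by spectral interpolation. The min–max principle gives $\sigma_{m^2}(x)\ge cm^{-\beta}$ for all $m$.

So $\inf_ii^{\beta/2}\sigma_i(X)>0$ almost surely, which yields $\tau_r^2\ge c\,r^{1-\beta}$ with a deterministic $c>0$. Corollary 2.5 gives the formula for $s(\varepsilon)$. ∎

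## References

[1] D. Bigoni, Y. Marzouk, C. Prieur, and O. Zahm, *Nonlinear dimension reduction for surrogate modeling using gradient information*, Inf. Inference, 11 (2022); arXiv:2102.10351.

[2] S.-Y. Cheng, P. Li, and S.-T. Yau, *Heat equations on minimal submanifolds and their applications*, Amer. J. Math., 106 (1984).

[3] A. Cohen, R. DeVore, G. Petrova, and P. Wojtaszczyk, *Optimal stable nonlinear approximation*, Found. Comput. Math., 22 (2022).

[4] P. G. Constantine, E. Dow, and Q. Wang, *Active subspace methods in theory and practice: applications to kriging surfaces*, SIAM J. Sci. Comput., 36 (2014).

[5] K. R. Davidson and S. J. Szarek, *Local operator theory, random matrices and Banach spaces*, in Handbook of the Geometry of Banach Spaces, Vol. I, 2001.

[6] G. Flamich, M. Havasi, and J. M. Hernández-Lobato, *Compressing images by encoding their latent representations with relative entropy coding*, NeurIPS, 2020.

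[7] H. Föllmer, *An entropy approach to the time reversal of diffusion processes*, in Stochastic Differential Systems, Springer, 1985.

[8] N. R. Franco, D. Fraulin, A. Manzoni, and P. Zunino, *On the latent dimension of deep autoencoders for reduced order modeling of PDEs parametrized by random fields*, arXiv:2310.12095.

[9] N. Halko, P.-G. Martinsson, and J. A. Tropp, *Finding structure with randomness*, SIAM Rev., 53 (2011).

[10] B. Klartag, *Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets*, arXiv:1702.02315.

[11] B. Klartag and O. Regev, *Quantum one-way communication can be exponentially stronger than classical communication*, STOC, 2011.

[12] A. Lerario, L. Rizzi, and D. Tiberio, *Sard properties for polynomial maps in infinite dimension*, arXiv:2407.02296.

[13] C. Li, H. Farkhoor, R. Liu, and J. Yosinski, *Measuring the intrinsic dimension of objective landscapes*, ICLR, 2018.

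[14] E. Nelson, *The free Markoff field*, J. Funct. Anal., 12 (1973).

[15] A. Nouy and A. Pasco, *Surrogate to Poincaré inequalities on manifolds for dimension reduction in nonlinear feature spaces*, arXiv:2505.01807.

[16] R. Venkataramanan, T. Sarkar, and S. Tatikonda, *Lossy compression via sparse linear regression: computationally efficient encoding and decoding*, IEEE Trans. Inform. Theory, 60 (2014).

[17] R. Verdière, C. Prieur, and O. Zahm, *Diffeomorphism-based feature learning using Poincaré inequalities on augmented input space*, J. Mach. Learn. Res., 26 (2025).

[18] Z. Wang, F. Hutter, M. Zoghi, D. Matheson, and N. de Freitas, *Bayesian optimization in a billion dimensions via random embeddings*, J. Artificial Intelligence Res., 55 (2016).

[19] Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann., 264 (1983).

[20] O. Zahm, P. G. Constantine, C. Prieur, and Y. Marzouk, *Gradient-based dimension reduction of multivariate vector-valued functions*, SIAM J. Sci. Comput., 42 (2020); arXiv:1801.07922.

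[21] G. Zhang, J. Zhang, and J. Hinkle, *Learning nonlinear level sets for dimensionality reduction in function approximation*, arXiv:1902.10652.
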